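# Conformal Markov Pairs of Curves: Classification without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the pairs of random curves in a topological rectangle that satisfy conformal invariance and the domain Markov property. H. Wu obtained such a classification for disjoint simple curves, under a left–right symmetry and a crossing estimate. We remove these three assumptions. Each curve is an $\mathrm{SLE}_\kappa(\rho)$ in the complement of the other, with a common $\kappa\in[0,8]$. For $\kappa>0$ the two weights $\rho$ are equal or add up to $\kappa-4$. For $\kappa=0$ they are unrelated. We determine the exact range of the weights, and prove existence and uniqueness throughout that range. For $\kappa>8$ there is no such pair, although the local commutation relation has solutions.

## 1. Introduction

Schramm [Sch00] observed that a random curve between two boundary points is an $\mathrm{SLE}_\kappa$ once it is conformally invariant and has the domain Markov property. With a third marked point, the same axioms lead to $\mathrm{SLE}_\kappa(\rho)$ [MS16b, Theorem 1.4]. The next case is a topological rectangle, or *quad*. There a critical lattice model with alternating boundary conditions produces two interfaces, and one asks which pairs of curves satisfy the axioms.

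Wu [Wu20, Theorem 1.4] answered this question under three additional assumptions:

- the curves are simple and disjoint;
- their law is invariant under the left–right reflection of the quad;
- they satisfy a crossing estimate, Condition C1.

The answer is hypergeometric SLE, $\mathrm{hSLE}_\kappa(\nu)$ with $\kappa\in(0,4]$ and $\nu<\kappa-6$. This article gives the classification without any of the three assumptions.

### 1.1 Conformal Markov Pairs

Domains are simply connected and boundary points are prime ends. Stopping times refer to the usual right-continuous filtrations, and all families of laws are measurable.

A curve from $x$ to $y$ in $\Omega$ is a *Loewner curve* if its image in $(\mathbb H;0,\infty)$ can be parameterized by capacity and has a continuous driving function. A simple curve is a Loewner curve as soon as it contains no boundary arc.

Consider laws on Loewner curves from $x$ to $y$, indexed by triangles $(\Omega;x,w,y)$. The point $w$ lies on a fixed side of the curve and may be adjacent to $x$. Such a family has the *three-point conformal Markov property* if it is conformally invariant and, given the curve up to a stopping time, the remainder has the law assigned to the remaining triangle. Once $w$ is swallowed, it is replaced by the last boundary point visited on its side.

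Let $q=(\Omega;x^R,y^R,y^L,x^L)$ be a quad, with its points in counterclockwise order. We consider pairs $(\eta^L;\eta^R)$ of Loewner curves, $\eta^i$ going from $x^i$ to $y^i$, such that
$$\eta^R\cap[y^Lx^L]=\emptyset,\qquad \eta^L\cap[x^Ry^R]=\emptyset .$$
This condition, also imposed in [Wu20], ensures that a quad remains after a partial exploration. The curves may touch themselves and each other.

Let $T^i$ be the first time $\eta^i$ hits the arc $[y^Ry^L]$, and put $w^i=\eta^i(T^i)$. Let $\Omega^L$ be the component of $\Omega\setminus\eta^L[0,T^L]$ adjacent to $(x^Ry^R)$, and define $\Omega^R$ symmetrically.

**Definition 1.1.** A family $(\mathbb P_q)$ of laws on such pairs is a *conformal Markov pair* if the following hold.

- **(CI)** The family is conformally invariant.
- **(DMP)** Let $\tau$ be a stopping time of $\eta^i$. On $\{\tau<T^i\}$, given $\eta^i[0,\tau]$, the rest of the pair has law $\mathbb P_{q_\tau}$. Here $q_\tau$ is the remaining quad, with $\eta^i(\tau)$ in place of $x^i$.
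- **(DMP$_\infty$)** The conditional law of $\eta^R$ given $\eta^L$ is the law assigned to $(\Omega^L;x^R,w^L,y^R)$ by a family with the three-point conformal Markov property. The same holds with $L$ and $R$ exchanged, for a possibly different family.

The last item is the Markov property after the quad has degenerated into a triangle. It is the convention of [Wu20, Section 4.5].

### 1.2 Classification

**Theorem 1.2.** *For every conformal Markov pair there are $\kappa,\rho^L,\rho^R$ with the following property. Given $\eta^L$, the curve $\eta^R$ is an $\mathrm{SLE}_\kappa(\rho^R)$ in $\Omega^L$ with force point $w^L$. Given $\eta^R$, the curve $\eta^L$ is an $\mathrm{SLE}_\kappa(\rho^L)$ in $\Omega^R$ with force point $w^R$. The parameters satisfy one of these conditions:*

- **(H)** $\ 0<\kappa\le8$, $\ \rho^L=\rho^R=\rho$, $\ \rho>-2$ *and* $\rho\ge\kappa/2-4$;
- **(C)** $\ 0<\kappa\le8$, $\ \rho^L+\rho^R=\kappa-4$, $\ \rho^L,\rho^R>(-2)\vee(\kappa/2-4)$;
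- **(D)** $\ \kappa=0$, $\ \rho^L,\rho^R\ge-2$.

*Conversely, each such triple corresponds to exactly one conformal Markov pair.*

The marginal laws are explicit. Map $\Omega$ onto the strip $\{0<\operatorname{Im}z<\pi\}$, with $y^R\mapsto+\infty$ and $y^L\mapsto-\infty$. Let $\xi$ and $g_t$ be the strip driving function and Loewner maps of $\eta^R[0,T^R]$.

**Proposition 1.3.** *We have $d\xi=\sqrt\kappa\,dB+G(\xi-g_t(x^L))\,dt$. In case* (H),
$$G(\theta)=\coth\frac\theta2+\kappa\,\partial_\theta\log{}_2F_1\Big(\frac12-\frac{\rho+2}\kappa,\ \frac{\rho+6}\kappa-\frac12;\ \frac12+\frac4\kappa;\ -\sinh^2\frac\theta2\Big).$$
*In case* (C), *$G(\theta)=\coth(\theta/2)+\rho^R+2-\kappa/2$. That is, $\eta^R[0,T^R]$ is a stopped $\mathrm{SLE}_\kappa(2,\rho^R-2)$ with force points $(x^L,y^L)$. In case* (D), *$G$ is the algebraic function of $\coth(\theta/2)$ given by (5.2).*

**Corollary 1.4.** *A conformal Markov pair consists of disjoint simple curves if and only if $\kappa\le4$. It is left–right symmetric if and only if $\rho^L=\rho^R$.*

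Wu's theorem is the part $\kappa\le4$ of (H), with $\nu=\kappa-8-\rho$. Family (C) shows that the symmetry assumption cannot simply be deleted from that statement.

**Outline and relation to previous works.** Section 2 contains preliminaries. Section 3 derives and solves the commutation relation. Section 4 proves existence for $\kappa\in(0,8]$ and non-existence for $\kappa>8$. Section 5 treats $\kappa=0$, and Section 6 concludes.

The commutation relation is due to Dubédat [Dub07]. Krusell, Wang and Wu [KWW24] solved it for two radial curves, and the algebra in Section 3.3 is a strip analogue of theirs. The solution spaces of the radial and chordal BPZ equations were determined in [HW26, CHW26]. The case $\kappa=0$ is studied in [KWW24, Zhg25]. These works concern local growth and start from marginal laws with regular drifts. Here that regularity must be proved, and local commutation is not enough, because the curves may touch.

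Several of the pairs in the list are known objects. The pairs with $\rho^L=\rho^R=0$ appear in [MS16b, MS16c, Wu20], and in [HLW20] for $\kappa=8$. Commuting $\mathrm{SLE}_\kappa(2,\underline\rho)$ curves appear in [Dub07, MS16a, Zha21].

We borrow three ideas. Changing the law of a commuting pair by a two-parameter martingale is a technique of Zhan [Zha21]. The decomposition of a curve by its endpoint follows [Zha10]; see also [Liu24]. The obstruction for $\kappa>8$ is the one Zhan [Zha08] used to disprove reversibility.

## 2. Preliminaries

### 2.1 Strip Loewner Chains

Let $\mathbb S=\{0<\operatorname{Im}z<\pi\}$. We add $\pm\infty$ to its closure and identify the result with the closed disc. The *top* is $(\mathbb R+i\pi)\cup\{\pm\infty\}$. Put
$$v(z)=\coth(z/2),\qquad v'=\tfrac12(1-v^2),\qquad v''=-vv'.$$
A Loewner curve stopped at the top has a continuous strip driving function $\xi$, with $\partial_tg_t=v(g_t-\xi(t))$. The time $t$ is the strip capacity. This capacity is subadditive: mapping out one hull does not increase the capacity of another.

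We use two standard facts.

**(F1)** The driving function $\sqrt\kappa B_t+mt$ generates $\mathrm{SLE}_\kappa(\rho)$ towards $+\infty$ with force point $-\infty$, stopped at the top, where
$$m=\rho+3-\kappa/2 .$$
This curve is continuous on $[0,\infty]$. It ends at $+\infty$ if $m\ge1$, and in $\mathbb R+i\pi$ if $|m|<1$. See [SW05, Zha08, Zha10]; for $\kappa=0$ this is elementary.

**(F2)** For $\kappa>0$, an $\mathrm{SLE}_\kappa(\underline\rho)$ whose partial sums of weights on each side exceed $-2$ is a continuous curve ending at its target [MS16a, Theorem 1.3].

We work in the quad $(\mathbb S;x_1,+\infty,-\infty,x_2)$ with $x_2<x_1$, writing $1$ for $R$ and $2$ for $L$. From now on $\eta^1,\eta^2$ are the curves stopped at the top, with driving functions $\xi_1,\xi_2$. Statements about $\eta^1$ are transferred to $\eta^2$ by the reflection $z\mapsto-\bar z$, which replaces $\xi_1$ by $-\xi_2$.

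Let $\mathcal F_{s,t}$ be generated by $\eta^1[0,s]$ and $\eta^2[0,t]$. Let $g_{s,t}$ be the normalized map removing both segments, $a(s,t)$ their joint capacity, and $W_1,W_2$ the images of the tips. Put
$$\theta(s,t)=W_1-W_2,\qquad X^1_s=\theta(s,0),\qquad X^2_t=\theta(0,t).$$
In particular $dX^1=d\xi_1+v(X^1)\,ds$.

While the segments are disjoint, put $\varphi=g_{s,t}\circ g_{s,0}^{-1}$ and
$$A_1=\varphi'(\xi_1(s)),\qquad S_1=(\varphi''/\varphi')(\xi_1(s)).$$
Define $A_2,S_2$ by reflection. The Loewner equation gives
$$\partial_ta=A_2^2,\quad \partial_tW_1=A_2^2v(\theta),\quad \partial_tA_1=A_2^2A_1v'(\theta),\quad \partial_tS_1=A_2^2A_1v''(\theta).\tag{2.1}$$

Suppose that, given $\eta^2[0,t]$, the curve $g_{0,t}(\eta^1)$ is driven by $\sqrt\kappa B$ plus a drift. Let $\beta_s$ be the value of this drift at the time corresponding to $s$. The coordinate change formula $dW_1=A_1d\xi_1+(\kappa/2-3)A_1S_1ds$ (see [LSW03, Section 5]) gives
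$$d\xi_1=\sqrt\kappa\,dB+\big(A_1\beta_s+(3-\kappa/2)S_1\big)ds.\tag{2.2}$$

### 2.2 Conformal Markov Characterization of $\mathrm{SLE}_\kappa(\rho)$

The next lemma is [MS16b, Theorem 1.4] without its hypothesis on the size of the intersection with the boundary.

**Lemma 2.1.** *A family with the three-point conformal Markov property is $\mathrm{SLE}_\kappa(\rho)$ with force point $w$, whenever $w\ne x$. Either $\kappa>0$ and $\rho>-2$, or $\kappa=0$ and $\rho\ge-2$.*

*Proof.* Work first in the strip, with $w=-\infty$ and $y=+\infty$. Consider the successive times at which $\xi$ has moved by $1$ or one unit of time has elapsed. They occur before the curve reaches the top, and their increments are i.i.d. Hence $\xi$ is defined on $[0,\infty)$. It is continuous with stationary independent increments, so $\xi(t)=\sqrt\kappa B_t+mt$. By (F1), the curve is an $\mathrm{SLE}_\kappa(\rho)$ until it hits the arc between $w$ and $y$.

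Pass to $\mathbb H$, with target $\infty$ and the force point on the right. Let $W$ be the driving function, $V\ge W$ the image of the force point, and $X=V-W$. On $\{X>0\}$,
$$dV=\frac{2\,dt}X,\qquad dX=\frac{\rho+2}X\,dt-\sqrt\kappa\,dB .$$
For any Loewner curve, the set of times spent on $\mathbb R$ has measure zero [MS16a, Lemma 2.5]. So $\{X=0\}$ is null. Since $V$ is continuous and nondecreasing, $\int_0^tds/X<\infty$.

Sum the equation for $X$ over the passages from $\epsilon$ to $0$, and let $\epsilon\to0$. This gives
$$X_t=X_0+(\rho+2)\int_0^t\frac{ds}{X_s}-\sqrt\kappa B_t+\ell_t,$$
where $\ell$ is continuous, nondecreasing and carried by $\{X=0\}$. Thus $\ell$ is half the local time of $X$ at $0$. By the occupation formula and $\int ds/X<\infty$, it vanishes.

If $\rho\le-2$, then $X$ is a nonnegative local supermartingale and cannot leave $0$. So it never hits $0$, which forces $\kappa=0$ and $\rho=-2$.

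It remains to show that $D=V-V_0-\int2\,ds/X$ vanishes. This process is continuous, nondecreasing and carried by $\{X=0\}$. We may assume that $X$ hits $0$, so its Bessel dimension $\delta=1+2(\rho+2)/\kappa$ lies in $(1,2)$. Start from $X_0=0$, and let $\Lambda_r$ be the value of $D$ when $X$ first hits $r$.

The Markov property at the time $D$ exceeds $b$ gives $\mathbb P[\Lambda_1>b+c]\le\mathbb P[\Lambda_1>b]\,\mathbb P[\Lambda_1>c]$. Hence $\mathbb E\Lambda_1<\infty$. From $r\in(0,1)$, the process $X$ hits $1$ before $0$ with probability $r^{2-\delta}$. By scaling,
$$\mathbb E\Lambda_1=r\,\mathbb E\Lambda_1+(1-r^{2-\delta})\,\mathbb E\Lambda_1 .$$
Since $\delta\neq1$, we get $\mathbb E\Lambda_1=0$. ∎

### 2.3 Markov Systems

Suppose $\eta^2$ avoids $[x_1,+\infty]$ and extends continuously to its terminal time $T$, ending at a point $w$ of the top. Let $f:\mathbb S\to\Omega^L$ be the conformal map sending $(0,+\infty,-\infty)$ to $(x_1,+\infty,w)$. Let $f_t$ be the inverse of $g_{0,t}-g_{0,t}(x_1)$.

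**Lemma 2.2.** *As $t\to T$, we have $f_t\to f$ uniformly on each closed half-strip $\{\operatorname{Re}z\ge-R\}$, and $X^2_t\to\infty$.*

*Proof.* The set $E=\partial\mathbb S\cup\eta^2[0,T]$ is locally connected, so $f$ extends continuously to the closed strip. Since $E\setminus\{w\}$ is connected, $-\infty$ is the only preimage of $w$. Hence there are $R_t\to\infty$ such that $f(\{\operatorname{Re}z>-R_t\})$ avoids $\eta^2[t,T]$.

On this half-strip, $h_t=f_t^{-1}\circ f$ preserves the bottom and top lines and fixes $0$ and $+\infty$. In the coordinate $e^{-z}$ it extends by reflection to a univalent map on the disc of radius $e^{R_t}$, fixing $0$ and $1$. By the distortion theorem it tends to the identity. So $f_t=f\circ h_t^{-1}\to f$ as claimed.

Finally, $f_t(-X^2_t)=\eta^2(t)\to w$, and $w\notin f([-R,0])$ for every $R$. Hence $X_t^2\to\infty$. ∎

We define $A_1(s,\infty)$ and $S_1(s,\infty)$ by using $f^{-1}$ in place of $g_{0,t}$. Formula (2.2) still applies.

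A *Markov system* is a translation invariant family of laws on pairs of strip Loewner curves indexed by $[0,\infty)$, with $X^1,X^2>0$, that satisfies (DMP) at finite stopping times. It has *drifts* $G_1,G_2$ if
$$d\xi_1=\sqrt{\kappa_1}\,dB+G_1(X^1)\,ds,\qquad -d\xi_2=\sqrt{\kappa_2}\,dB+G_2(X^2)\,dt.\tag{2.3}$$

**Lemma 2.3.** *Consider a Markov system with drifts, with $\kappa_1>0$ and $G_1(\theta)\to m$ as $\theta\to\infty$. Suppose both curves extend continuously to time $\infty$, and $\eta^2(\infty)\ne+\infty$. Then, given $\eta^2$, the curve $\eta^1$ has the law of $f(\Gamma)$, where $\Gamma$ is driven by $\sqrt{\kappa_1}B_s+ms$.*

*Proof.* Put $\Gamma^t=f_t^{-1}(\eta^1)$ and fix $n$. We use (DMP), Girsanov's theorem and $X^2_t\to\infty$. They show that the conditional law of $\Gamma^t[0,n]$ given $\mathcal F_{0,t}$ tends in total variation to the law of $\Gamma[0,n]$.

By Lemma 2.2, the pair $(\eta^2[0,t],f_t(\Gamma^t[0,n]))$ then converges in law to $(\eta^2,f(\Gamma[0,n]))$, with $\Gamma$ independent of $\eta^2$.

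By subadditivity, $f_t(\Gamma^t[0,n])$ is an initial segment of $\eta^1$ containing $\eta^1[0,n]$. Its distance to $\eta^1$ is therefore at most $\operatorname{diam}\eta^1[n,\infty]$. Let $n\to\infty$. ∎

## 3. Commutation Relation

Fix a conformal Markov pair. By Lemma 2.1, the conditional law of $\eta^i$ given the other curve has parameters $(\kappa_i,\rho_i)$. Put
$$k_i=3-\kappa_i/2,\qquad m_i=\rho_i+k_i.$$
Each stopped curve has infinite capacity in the complement of the other. By subadditivity it has infinite capacity in $\mathbb S$. So the stopped curves form a Markov system.

Both $X^1$ and $X^2$ are continuous strong Markov processes on $(0,\infty)$. They tend to $\infty$ by Lemma 2.2.

### 3.1 Marginal Laws

**Lemma 3.1.** *Suppose $\kappa_1>0$. On bounded time intervals, the law of $\xi_1-x_1$ is absolutely continuous with respect to that of $\sqrt{\kappa_1}B$. The first equation of (2.3) holds for some $G_1\in L^2_{\rm loc}(0,\infty)$.*

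*Proof.* Let $0<r<\theta=x_1-x_2$. With positive probability, $X^2$ never hits $r$. Otherwise it would travel between $\theta$ and $r$ infinitely often, contradicting $X^2\to\infty$. Since $v$ is decreasing, $g_{0,t}(x_1)-g_{0,t}(x_1-r)\le r$. So on this event $\eta^2$ avoids $[x_1-r,+\infty]$.

The map $g_{s,0}$ sends the boundary of the hull of $\eta^1[0,s]$ to an interval strictly to the right of $g_{s,0}(x_2)$. By (DMP),
$$\mathbb P\big[\eta^2\cap\eta^1[0,s]=\emptyset\mid\mathcal F_{s,0}\big]>0\quad\text{a.s.}\tag{3.1}$$

Given $\eta^2$, formula (2.2) shows that $\xi_1$ is $\sqrt{\kappa_1}B$ plus a continuous drift, until $\eta^1$ meets $\eta^2$. Let $N$ be a null set for $x_1+\sqrt{\kappa_1}B$ on $[0,s]$. By Girsanov's theorem,
$$\mathbb P\big[\xi_1\in N,\ \eta^2\cap\eta^1[0,s]=\emptyset\big]=0.$$
By (3.1), $\mathbb P[\xi_1\in N]=0$. This proves absolute continuity. Consequently $\xi_1$ is $\sqrt{\kappa_1}B$ plus a drift that is a.s. locally square integrable in time [LS01, Chapter 7].

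The process $X^1$ oscillates immediately from every starting point, so it is a regular diffusion. Let $\sigma$ be its scale function. Then $\sigma(X^1)$ is a time-changed Brownian motion, and $X^1$ is a semimartingale. Hence $\sigma^{-1}$ is locally a difference of convex functions [CJPS80, Section 5].

By the Itô–Tanaka formula, the finite variation part of $X^1$ is an integral of local times against a fixed measure. This part is absolutely continuous in time. By the occupation formula, its density is therefore a Borel function of $X^1$, which defines $G_1$.

Finally, $\int_0^s G_1(X^1)^2<\infty$, and the local time of $X^1$ is continuous and positive near its starting point. So $G_1\in L^2_{\rm loc}$. ∎

### 3.2 Regularity of the Drifts

**Proposition 3.2.** *Suppose $\kappa_1,\kappa_2>0$. Then $G_1,G_2$ have smooth versions. For $\{i,j\}=\{1,2\}$,*
$$\frac{\kappa_j}2G_i''+(v+G_j)G_i'+v'G_i+k_iv''=0,\tag{3.2}$$
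$$\kappa_2G_1'=\kappa_1G_2'.\tag{3.3}$$

*Proof.* Fix $\theta_0=x_1-x_2$. Let $\tau_1,\tau_2$ be the exit times of the curves from small disjoint half-discs around $x_1,x_2$. These times are bounded. On $[0,\tau_1]\times[0,\tau_2]$, the quantities $\theta^{\pm1}$, $A_i^{\pm1}$ and $S_i$ are bounded. Put
$$b(s,t)=A_1G_1(\theta)+k_1S_1,\quad\text{evaluated at }(s,t\wedge\tau_2).$$

*Step 1: a martingale in $t$.* Fix $t\le\infty$. By (DMP) and (2.2), $\xi_1$ has drift $b(s,t)$ on $[0,\tau_1]$ in the filtration $(\mathcal F_{s,t\wedge\tau_2})_s$. Moreover $\mathbb E\int_0^{\tau_1}|b(s,t)|\,ds<\infty$, because the Green function of $X^1$ in a compact interval is bounded.

Compute $\mathbb E\int_0^{\tau_1} H\,d\xi_1$ in the filtrations for $t$ and for $\infty$, with $H$ bounded and predictable in the smaller one. We obtain, for each $t$ and almost every $s$,
$$b(s,t)=\mathbb E\big[b(s,\infty)\mid\mathcal F_{s,t\wedge\tau_2}\big]\quad\text{a.s. on }\{s<\tau_1\}.\tag{3.4}$$

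*Step 2: continuity.* By Fubini's theorem, for almost every $s$ the process $b(s,\cdot)$ agrees at almost every time with a right-continuous martingale. Hence $G_1(\theta(s,\cdot))$ agrees at almost every time before $\tau_2$ with a right-continuous process.

The process $X^2$ takes values on both sides of $\theta_0$ before $\tau_2$. So we can choose such an $s$ so small that, with positive probability, $s<\tau_1$ and $\theta(s,\cdot)$ hits $\theta_0$ before $\tau_2$.

By (DMP), $\theta(s,\cdot)$ is a time change of a copy of $X^2$. On every short time interval following the hitting time, its occupation density is positive near $\theta_0$. Right-continuity therefore shows that $G_1$ has an essential limit at $\theta_0$.

Since $\theta_0$ is arbitrary, $G_1$ has a continuous version, which we use from now on. Letting $s\to0$ in (3.4) shows that $b(0,\cdot)$ is a martingale, for every starting point.

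*Step 3: equation (3.2).* Let $I$ be a short compact interval. Let $\widehat G$ solve (3.2) for $i=1$ on $I$, with the same boundary values as $G_1$. Let $H>0$ solve the homogeneous equation, without the term $k_1v''$. These functions exist and have absolutely continuous derivatives, because $G_2$ is integrable on $I$.

By (2.1) and Itô's formula, $A_1\widehat G(X^2)+k_1S_1$ and $A_1H(X^2)$ are local martingales until $X^2$ leaves $I$.

Suppose $c=\max_I(G_1-\widehat G)/H$ is positive, and start $X^2$ from the largest maximizer. Then $A_1\cdot(cH+\widehat G-G_1)(X^2)$ is, for a positive time, a nonnegative local martingale started from $0$. So it vanishes. But $X^2$ immediately visits points to the right, where the function is positive. This is a contradiction.

The minimum is handled in the same way, so $G_1=\widehat G$. Thus both equations (3.2) hold, and bootstrapping gives smoothness.

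*Step 4: equation (3.3).* Let $N_1,N_2$ be the martingale parts of $\xi_1,-\xi_2$ in their own filtrations, stopped at $\tau_1,\tau_2$. Step 1 gives
$$\mathbb E[N_1(s)N_2(t)]=\mathbb E\Big[N_2(t)\int_0^{s\wedge\tau_1}\big(b(u,t)-b(u,0)\big)\,du\Big].$$
In the filtration $(\mathcal F_{u,t})_t$, the process $b(u,\cdot)$ is a martingale and $N_2$ has bounded drift. Their covariation has density $\kappa_2A_1A_2G_1'(\theta)$. The drift of $N_2$ contributes $O(st^{3/2})$. Therefore
$$\frac{\mathbb E[N_1(s)N_2(t)]}{st}\longrightarrow\kappa_2G_1'(\theta_0)\qquad\text{as }s,t\to0.$$
Exchanging the curves, the same limit equals $\kappa_1G_2'(\theta_0)$. ∎

### 3.3 Solutions

For functions of $(x_1,x_2)$, with $\theta=x_1-x_2$, put
$$\mathcal L_i=\frac\kappa2\partial_i^2+v(\theta)(\partial_1-\partial_2).$$
We say that drifts are of *type* $(\kappa,U)$ if $\kappa_1=\kappa_2=\kappa$, $U>0$, and for some constant $\lambda$
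$$\mathcal L_1U=\mathcal L_2U=\lambda U,\qquad G_1=v+\kappa\,\partial_1\log U,\qquad G_2=v-\kappa\,\partial_2\log U.\tag{3.5}$$

Recall that a regular diffusion stays in $(0,\infty)$ and tends to $\infty$ a.s. if and only if its scale density is non-integrable at $0$ and integrable at $\infty$.

**Lemma 3.3.** *If $\kappa_1,\kappa_2>0$, then the drifts are of type $(\kappa,U)$. Either $U=e^{\mu(x_1+x_2)/\kappa}$ for some $\mu\in\mathbb R$, or $U=Y(\theta)$ with*
$$\frac\kappa2Y''+2vY'=\lambda Y.\tag{3.6}$$

*Proof.* By (3.3), $G_1=\kappa_1(\psi+\alpha)$ and $G_2=\kappa_2(\psi-\alpha)$ for a function $\psi$ and a constant $\alpha$. Integrating (3.2), the two expressions
$$\frac{\kappa_2}2\big(\psi'+(\psi-\alpha)^2\big)+v(\psi+\alpha)+\frac{k_1}{\kappa_1}v',\qquad \frac{\kappa_1}2\big(\psi'+(\psi+\alpha)^2\big)+v(\psi-\alpha)+\frac{k_2}{\kappa_2}v'\tag{3.7}$$
are constant. Take $\kappa_1$ times the first minus $\kappa_2$ times the second:
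$$(\kappa_1-\kappa_2)\big(v\psi-\tfrac12v'\big)+\alpha\big((\kappa_1+\kappa_2)v-2\kappa_1\kappa_2\psi\big)=\text{const}.\tag{3.8}$$

Suppose $\kappa_1>\kappa_2$. By (3.8), $\psi$ is meromorphic at $0$, with $\psi=-1/(2\theta)+O(1)$. The coefficient of $\theta^{-2}$ in (3.7) gives $\kappa_1\kappa_2=16$, so $\kappa_1>4$. The drift of $X^1$ near $0$ is $(2-\kappa_1/2)/\theta+O(1)$, which is negative. So its scale density is integrable at $0$, a contradiction. By symmetry, $\kappa_1=\kappa_2=\kappa$.

If $\alpha\ne0$, then (3.8) gives $\kappa\psi=v+c$. Substituted in (3.7), this leaves the non-constant term $2cv/\kappa$. So $c=0$, and we obtain the first alternative with $\mu=\kappa\alpha$.

If $\alpha=0$, write $\psi=v/\kappa+Y'/Y$ with $Y>0$. Then (3.7) becomes (3.6). ∎

For $m\ge-1$, put $\gamma=2(m-1)/\kappa$ and
$$Y_m(\theta)=\int_{\mathbb R}\cosh(y+\theta/2)^{\gamma}\cosh(y)^{-\gamma-8/\kappa}\,dy.\tag{3.9}$$
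With $r=\theta/2$, the integrand $J$ satisfies
$$\Big(\partial_r^2+\frac8\kappa\coth r\,\partial_r-\gamma\big(\gamma+\tfrac8\kappa\big)\Big)J=-\gamma\,\partial_y\Big(\frac{J\cosh y}{\cosh(y+r)\sinh r}\Big).$$
So $Y_m$ is a positive solution of (3.6), regular at $0$, with $\lambda=(m-1)(m+3)/(2\kappa)$. The substitution $z=-\sinh^2r$ turns (3.6) into Euler's equation, and gives
$$Y_m\ \propto\ {}_2F_1\Big(\frac{1-m}\kappa,\frac{m+3}\kappa;\frac12+\frac4\kappa;-\sinh^2\frac\theta2\Big).\tag{3.10}$$

**Lemma 3.4.** *Let $\kappa\in(0,8]$ and let $U$ be as in Lemma 3.3. The diffusions $X^1,X^2$ stay in $(0,\infty)$ and tend to $\infty$ a.s. exactly in the following cases:*

1. $U=e^{\mu(x_1+x_2)/\kappa}$ *with* $|\mu|<2$. *Then* $G_1\to1+\mu$ *and* $G_2\to1-\mu$ *at infinity.*
2. $U\propto Y_m$ *with* $m\ge-1$. *Then* $G_1=G_2\to m$ *at infinity.*

*The convergence is exponentially fast, except when $m=-1$.*

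*Proof.* For exponential $U$, the scale densities are $\sinh(\theta/2)^{-8/\kappa}e^{\mp2\mu\theta/\kappa}$. This gives the first case.

For $U=Y$, the scale density is $\sinh(\theta/2)^{-8/\kappa}Y^{-2}$. The exponents of (3.6) at $0$ are $0$ and $1-8/\kappa$. If $Y$ is not regular at $0$, then $Y\asymp\theta^{1-8/\kappa}$, or $Y\asymp\log(1/\theta)$ when $\kappa=8$. In both cases the density is integrable at $0$. For the regular solution it is not.

If $\lambda<-2/\kappa$, the exponents at infinity are not real and $Y$ changes sign. Hence $\lambda=(m-1)(m+3)/(2\kappa)$ with $m\ge-1$, and $Y\propto Y_m$.

In the variable $e^{-\theta}$, infinity is a regular singular point, with growth rates $(m-1)/\kappa$ and $-(m+3)/\kappa$. Fatou's lemma applied to (3.9) gives
$$\liminf_{\theta\to\infty}e^{-(m-1)\theta/\kappa}Y_m(\theta)\ \ge\ 2^{-\gamma}\int_{\mathbb R}e^{\gamma y}\cosh(y)^{-\gamma-8/\kappa}dy .$$
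The right side is positive, and infinite for $m=-1$. So $Y_m\sim Ce^{(m-1)\theta/\kappa}$ for $m>-1$, and $Y_{-1}\sim C\theta e^{-2\theta/\kappa}$. The scale density is therefore integrable at $\infty$, and the Frobenius expansion gives the claims on $G_i$. ∎

## 4. Existence and Non-existence for $\kappa>0$

### 4.1 Change of Measure

**Lemma 4.1.** *Suppose there is a Markov system of type $(\kappa,U^\circ)$. Let $U$ be another positive solution of (3.5), whose drifts depend only on $\theta$. Suppose its diffusions $X^1,X^2$ stay in $(0,\infty)$ for all time. Then there is a Markov system of type $(\kappa,U)$.*

*Proof.* Let $\mathbb P^\circ$ be the given system, and $\lambda^\circ,\lambda$ the two eigenvalues. Put
$$N(s,t)=\frac{U}{U^\circ}(W_1,W_2)\,e^{-(\lambda-\lambda^\circ)a(s,t)},$$
normalized so that $N(0,0)=1$.

Fix a bounded stopping time $\sigma$ of $\eta^2$, and condition on $\mathcal F_{0,\sigma}$. In the time $r=a(s,\sigma)-\sigma$, the pair $(W_1,W_2)$ has generator $\mathcal L_1+\kappa(\partial_1\log U^\circ)\partial_1$.

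By (3.5), $N(s,\sigma)/N(0,\sigma)$ is the Girsanov local martingale that replaces $U^\circ$ by $U$. It is a martingale in $r$, because the new diffusion does not leave $(0,\infty)$. The time $s$ corresponds to a stopping time $r\le s$. So $N(\cdot,\sigma)$ is a martingale in $s$. The same holds in the other variable.

The measures $N(s,t)\cdot\mathbb P^\circ$ on $\mathcal F_{s,t}$ are thus consistent. Kolmogorov's theorem extends them to a law $\mathbb P$ on pairs of driving functions. On bounded time intervals $\mathbb P\ll\mathbb P^\circ$, so these functions generate curves. Taking $s=0$ or $t=0$ shows that the drifts are of type $(\kappa,U)$.

We check (DMP). The ratio $N(s,\sigma+t)/N(0,\sigma)$ is the functional $N$ of the image pair under $g_{0,\sigma}$, evaluated at $(r,t)$. Here $r$ is a bounded stopping time of the image of $\eta^1$.

We apply (DMP) for $\mathbb P^\circ$ and optional stopping in each variable. Under $\mathbb P$ and given $\mathcal F_{0,\sigma}$, the image pair stopped at $(r,t)$ is then a $\mathbb P$-pair started from $(W_1,W_2)(0,\sigma)$ and stopped by the same rule.

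For such a pair, $r\to\infty$ as $s\to\infty$, since $g_{0,\sigma}^{-1}$ maps hulls of finite capacity to sets of finite capacity. This proves (DMP) at bounded stopping times, and hence at finite ones. ∎

### 4.2 The Case $\kappa>8$

We need Zhan's duality theorem [Zha08, Theorem 5.2], restated in [Zha10, Proposition 1.1].

**(F3)** Let $\kappa\ge8$ and $\kappa'=16/\kappa$. Let $K$ be the hull of $\mathrm{SLE}_\kappa$ in $(\mathbb H;0,\infty)$ at the time it hits $1$. Then $\partial K\cap\mathbb H$ is the trace of an $\mathrm{SLE}_{\kappa'}(-\kappa'/2,-\kappa'/2,\kappa'/2-2)$ started from $1$, with force points $(0,1^+,1^-)$.

**Proposition 4.2.** *For $\kappa>8$ there is no Markov system of type $(\kappa,U)$.*

*Proof.* Suppose there is one. The function $\sinh(\theta/2)^{1-8/\kappa}$ solves (3.6), and gives $G_1=G_2=(\kappa/2-3)v$. The drift of $X^i$ is then $(\kappa/2-2)v$, so $X^i$ does not hit $0$. By Lemma 4.1 there is a Markov system with these drifts.

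By [SW05], its curve $\eta^1$ is a chordal $\mathrm{SLE}_\kappa$ from $x^R$ to $x^L$, stopped at $y^R$. Likewise $\eta^2$ is a chordal $\mathrm{SLE}_\kappa$ from $x^L$ to $x^R$, stopped at $y^L$.

Apply Lemma 2.3 with $m=\kappa/2-3$, that is, $\rho=\kappa-6$. Given $\eta^1$, the curve $\eta^2$ is a chordal $\mathrm{SLE}_\kappa$ in $\Omega^R$ from $x^L$ to $y^R$, stopped at $y^L$.

Take the quad $(\mathbb H;0,1,y,\infty)$ and let $y\downarrow1$. The trace of $\eta^1$ is the hull $K$ of (F3), whatever $y$ is. We compute the limit in law of the trace of $\eta^2$ in two ways.

- By the conditional law and the space-filling property, it is $\overline{\mathbb H\setminus K}$.
- By the marginal law, it is $\iota(K)$, where $\iota(z)=1/\bar z$.

So the law of the crosscut $\partial K\cap\mathbb H$ is invariant under $\iota$. But $\iota$ fixes $1$ and exchanges $1^+$ with $1^-$. By (F3) and [SW05], the image crosscut is an $\mathrm{SLE}_{\kappa'}(\underline\rho)$ with the weights at $1^\pm$ exchanged. The law of a driving function determines its drift, and hence these weights. Thus $-\kappa'/2=\kappa'/2-2$, which means $\kappa=8$. ∎

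### 4.3 The Case $\kappa\in(0,8]$

**Proposition 4.3.** *Every triple in* (H) *or* (C) *comes from a conformal Markov pair.*

*Proof.* Put $m_i=\rho_i+3-\kappa/2$. Take $U=Y_{m_1}$ in case (H), and $U=e^{(m_1-1)(x_1+x_2)/\kappa}$ in case (C). By Lemma 3.4, $X^i$ stays in $(0,\infty)$ and tends to $\infty$, and $G_i\to m_i$.

*Step 1: a Markov system.* By Lemma 4.1, it suffices to exhibit one Markov system of some type $(\kappa,U^\circ)$.

For $\kappa<8$ we use the global $2$-$\mathrm{SLE}_\kappa$ [Wu20, Proposition 6.10]; see also [MS16b, MS16c]. In this pair, each curve is an $\mathrm{SLE}_\kappa$ given the other. Each marginal law is $\mathrm{hSLE}_\kappa(0)$, which is continuous and avoids the opposite side [Wu20, Proposition 3.3].

The conditional laws give (DMP$_\infty$). Together with the Markov property of hSLE, they also give (DMP). So this is a conformal Markov pair, and Lemma 3.3 shows that its drifts have the required type.

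For $\kappa=8$, take an $\mathrm{SLE}_8$ from $x_1$ to $x_2$ and its time reversal, each stopped at the top. The curve visits the boundary in order, so the two stopped parts occupy disjoint time intervals. Since $\mathrm{SLE}_8$ is reversible [LSW04], they form a Markov system. Its drifts are $G_i=v$, so its type is $(8,1)$.

*Step 2: the endpoints.* We claim that $\eta^1$ extends continuously to time $\infty$, and that $\eta^1(\infty)\ne-\infty$.

Suppose first that $m_1>-1$. Then $X^1_s/s\to1+m_1>0$, so $\int_0^\infty(G_1(X^1_s)-m_1)^2ds<\infty$ a.s. Hence the law of $\xi_1-x_1$ on all of $[0,\infty)$ is absolutely continuous with respect to that of $\sqrt\kappa B_s+m_1s$ [LS01, Chapter 7]. The claim follows from (F1).

Suppose now that $m_1=-1$. By (3.9),
$$Y_{-1}(x_1-x_2)=\frac12\int_{\mathbb R}\Phi(x_1,x_2,u)\,du,\qquad \Phi=\prod_{i=1,2}\cosh\Big(\frac{x_i-u}2\Big)^{-4/\kappa}.$$
Use the law with drift $v$ as reference, write $g_s=g_{s,0}$, and put $u_s=\operatorname{Re}g_s(u+i\pi)$. By Itô's formula,
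$$M^u_s=e^{2s/\kappa}\,g_s'(u+i\pi)\,\Phi\big(\xi_1(s),g_s(x_2),u_s\big)$$
is a local martingale. Weighting by it adds the bounded drift $-2\tanh((\xi_1-u_s)/2)$, so it is a martingale.

By [SW05], the weighted law is that of $\mathrm{SLE}_\kappa(2,\kappa/2-2;\kappa/2-2)$ from $x_1$ to $u+i\pi$, with force points $(x_2,-\infty;+\infty)$. All partial sums of weights are at least $\kappa/2-2$. So this curve first meets the top at its target, and it is continuous by (F2).

Changing variables, $\frac12\int M^u_s\,du=e^{2s/\kappa}Y_{-1}(X^1_s)$. Up to a constant, this is the density of the law of $\eta^1[0,s]$. So the law of $\eta^1$ is a mixture of the weighted laws, and the claim follows.

*Step 3: completing the curves.* By Lemma 2.3 and (F1), each $\eta^i$ is, given the other curve, an $\mathrm{SLE}_\kappa(\rho_i)$ stopped at the top.

If $w^i\ne y^i$, continue $\eta^i$ by an independent $\mathrm{SLE}_\kappa(\rho_i)$ from $w^i$ to $y^i$. Run it in the component of $\mathbb S\setminus\eta^i$ adjacent to $y^i$, with the force point next to $w^i$ on the top. This is possible by (F2), since $\rho_i>-2$. The result is a Loewner curve, as the two pieces meet at a boundary point not visited before.

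The other curve does not enter this component. So the Markov property of $\mathrm{SLE}_\kappa(\rho_i)$ gives (DMP$_\infty$). The continuation is conformally invariant, so (CI) and (DMP) persist. Finally, $X^i>0$ and Step 2 show that each curve avoids the opposite side. ∎

## 5. The Case $\kappa=0$

Here (3.3) is void, which is why the weights are unrelated. Put $p_i=v+G_i$, and regard it as a function of $v\in[1,\infty)$. For $\kappa_1=\kappa_2=0$, the equations (3.2) take the following form, to which we add initial conditions:
$$p_j\frac{dp_i}{dv}=p_j-p_i+4v,\qquad p_i(1)=1+m_i=\rho_i+4.\tag{5.1}$$
For $\rho_1,\rho_2\ge-2$ the solution is unique, positive and global. Indeed, differentiation shows that it is given by
$$p_1p_2=4v^2+C,\qquad \frac{\sqrt{p_1}-\sqrt{p_2}}{\sqrt{p_1}+\sqrt{p_2}}=\frac{C'}{2v+\sqrt{4v^2+C}},\tag{5.2}$$
where $C\ge0$ and $C'$ are fixed by the values at $v=1$.

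**Lemma 5.1.** *If a conformal Markov pair has $\kappa_1=0$, then $\kappa_2=0$, and (2.3) holds with the drifts given by (5.1).*

*Proof.* Given $\eta^2$, we have $\eta^1=f(\Gamma)$, where $\Gamma$ is deterministic and lies in $\mathbb S$ apart from its endpoints. By (2.2), $\xi_1$ is $C^1$, and
$$\xi_1'(0)=m_1A_1(0,\infty)+3S_1(0,\infty).$$
By (DMP) at time $0$, the germ $\sigma$-field of $\eta^1$ is trivial. So $\xi_1'(0)$ is a constant, which we call $G_1(\theta)$. By (DMP) again, $\xi_1'=G_1(X^1)$ a.s. at each finite stopping time of $\eta^1$.

Now apply (DMP) and (2.2) at a finite stopping time $\sigma$ of $\eta^2$. Almost surely,
$$G_1(X^2_\sigma)=D_\sigma,\qquad D_t:=\frac{G_1(\theta)-3S_1(0,t)}{A_1(0,t)}.\tag{5.3}$$
By (2.1), $D$ is $C^1$, with $D'=v'(X^2)\,(3v(X^2)-D)$. By Lemma 2.2, $D_t\to m_1$ as $t\to\infty$.

Suppose $\kappa_2>0$. By Lemma 3.1, the hitting time of $\theta+h$ by $X^2$ is $o(|h|)$ in probability as $h\to0$. So (5.3) gives $G_1'(\theta)=0$ for every $\theta$. Then $G_1$ and $D$ are constant, and $D'=0$ gives $3v\equiv G_1$. This is absurd, so $\kappa_2=0$.

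Now each $X^i$ is $C^1$, tends to $\infty$, and has derivative $p_i(X^i)$ at stopping times. Taking first passage times shows that $p_i\ge0$. So $X^i$ is nondecreasing.

Apply (5.3) at the first and last times at which $X^2$ equals a given value. This shows that $G_1$ is continuous. Hence $G_1(X_t^2)=D_t$ for all $t$, and
$$\frac{d}{dt}\,p_1(X^2_t)=\big[v'\cdot(p_2-p_1+4v)\big](X^2_t).$$

If $p_1$ vanished at some point, start $X^2$ below that point. The nonnegative function $p_1(X^2_t)$ would have an interior minimum, where $p_2+4v=0$. This is impossible. So $p_1>0$, and likewise $p_2>0$.

Dividing by $dX^2/dt=p_2$ gives the differential equations in (5.1). The initial values follow from $D_t\to m_1$ and its mirror image. ∎

**Proposition 5.2.** *Every triple in* (D) *comes from a conformal Markov pair.*

*Proof.* Define $G_i$ by (5.1), and define the curves by $\xi_1'=G_1(X^1)$ and $-\xi_2'=G_2(X^2)$. The driving functions are smooth. So the curves are simple and lie in $\mathbb S$ at positive finite times.

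While $\eta^1[0,s]$ and $\eta^2[0,t]$ are disjoint, put
$$\delta_1=A_1G_1(\theta)+3S_1-\xi_1'(s),\qquad \delta_2=A_2G_2(\theta)+3S_2+\xi_2'(t).$$
Then $\partial_t\theta=A_2^2(v+G_2)-A_2\delta_2$. By (2.1) and (3.2),
$$\partial_t\delta_1=-A_1A_2G_1'(\theta)\,\delta_2,\qquad \partial_s\delta_2=-A_1A_2G_2'(\theta)\,\delta_1 .$$
Since $\delta_1(s,0)=\delta_2(0,t)=0$, Gronwall's lemma gives $\delta_1=\delta_2=0$.

By (2.2), this says that $g_{0,t}(\eta^1)$ solves the defining equation started from $(W_1,W_2)(0,t)$. That solution does not touch the boundary in finite time, and $a(s,t)-t\le s$. So $\eta^1$ never meets $\eta^2[0,t]$, and (DMP) holds.

It remains to study the ends. By (5.2), $X^2$ grows at least linearly. The Loewner equation then shows that $g_{0,t}-g_{0,t}(x_1)$ converges uniformly near $x_1$ and on a half-strip $\{\operatorname{Re}z\ge R\}$, where the limit is $z+O(1)$. By Carathéodory's kernel theorem, $f_t$ converges to a conformal map $f_\infty$, locally uniformly in $\mathbb S$ and near $0$. Moreover $f_\infty(z)\to+\infty$ as $z\to+\infty$.

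The driving function of $\Gamma^t=f_t^{-1}(\eta^1)$ converges to $m_1s$ in $C^1$ on compact intervals. So $\Gamma^t[0,n]\to\Gamma[0,n]$, where $\Gamma$ is driven by $m_1s$. As in Lemma 2.3, $f_t(\Gamma^t[0,n])$ is an initial segment of $\eta^1$ containing $\eta^1[0,n]$. Hence $\eta^1=f_\infty(\Gamma)$.

This curve ends at $+\infty$, because $m_1\ge1$. Likewise $\eta^2$ ends at $-\infty$. Lemma 2.2 now gives $f_\infty=f$. Together with its mirror image, this is (DMP$_\infty$). ∎

## 6. Proof of Theorem 1.2, Proposition 1.3 and Corollary 1.4

Consider a conformal Markov pair. If one of $\kappa_1,\kappa_2$ vanishes, Lemmas 2.1 and 5.1 give case (D).

Otherwise, Lemma 3.3 gives $\kappa_1=\kappa_2=\kappa$, and Proposition 4.2 gives $\kappa\le8$. The drifts are then among those of Lemma 3.4. By Lemma 2.3, their limits at infinity are the numbers $m_i=\rho_i+3-\kappa/2$. Therefore
$$m_1=m_2\ge-1,\qquad\text{or}\qquad m_1+m_2=2\ \text{ with }\ m_1,m_2>-1 .$$
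Together with $\rho_i>-2$ from Lemma 2.1, these are the conditions (H) and (C).

In all cases the triple determines the drifts. By (3.10), Lemma 3.4 and (5.2), they are as stated in Proposition 1.3.

For uniqueness, the drift $G_1$ determines the law of $\eta^R[0,T^R]$. The conditional law of $\eta^L$ given $\eta^R$ depends only on this segment, so the law of $\eta^L$ is determined. The conditional law of $\eta^R$ given $\eta^L$ then determines the joint law. Existence is Propositions 4.3 and 5.2. This proves Theorem 1.2.

For $\kappa\le4$, the $\mathrm{SLE}_\kappa(\rho)$ curves in the theorem are simple. They avoid the closed boundary arc from their starting point to the force point, apart from the starting point itself. So the two curves are disjoint. For $\kappa>4$ they are not simple.

Finally, the left–right reflection maps the pair with parameters $(\kappa,\rho^L,\rho^R)$ to a conformal Markov pair with parameters $(\kappa,\rho^R,\rho^L)$. Uniqueness then gives the symmetry statement of Corollary 1.4. ∎

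## References

- [CHW26] M. Chen, C. Huang, H. Wu. Classification of commutation relation for multi-chordal SLE. arXiv:2610.04362.
- [CJPS80] E. Çinlar, J. Jacod, P. Protter, M. Sharpe. Semimartingales and Markov processes. *Z. Wahrsch. Verw. Gebiete* 54 (1980).
- [Dub07] J. Dubédat. Commutation relations for Schramm–Loewner evolutions. *Comm. Pure Appl. Math.* 60 (2007).
- [HLW20] Y. Han, M. Liu, H. Wu. Hypergeometric SLE with $\kappa=8$: convergence of UST and LERW in topological rectangles. arXiv:2008.00403.
- [HW26] C. Huang, H. Wu. Classification of commutation relation for multi-radial SLE. arXiv:2609.19739.
- [KWW24] E. Krusell, Y. Wang, H. Wu. Commutation relations for two-sided radial SLE. arXiv:2405.07082.
- [Liu24] M. Liu. Decomposition of hypergeometric SLE and reversibility. arXiv:2401.03503.
- [LS01] R. Liptser, A. Shiryaev. *Statistics of Random Processes I*. 2nd ed., Springer, 2001.
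- [LSW03] G. Lawler, O. Schramm, W. Werner. Conformal restriction: the chordal case. *J. Amer. Math. Soc.* 16 (2003).
- [LSW04] G. Lawler, O. Schramm, W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. *Ann. Probab.* 32 (2004).
- [MS16a] J. Miller, S. Sheffield. Imaginary geometry I. *Probab. Theory Related Fields* 164 (2016).
- [MS16b] J. Miller, S. Sheffield. Imaginary geometry II. *Ann. Probab.* 44 (2016).
- [MS16c] J. Miller, S. Sheffield. Imaginary geometry III. *Ann. of Math.* 184 (2016).
- [Sch00] O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* 118 (2000).
- [SW05] O. Schramm, D. Wilson. SLE coordinate changes. *New York J. Math.* 11 (2005).
- [Wu20] H. Wu. Hypergeometric SLE: conformal Markov characterization and applications. *Comm. Math. Phys.* 374 (2020). Numbering follows arXiv:1703.02022.
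- [Zha08] D. Zhan. Duality of chordal SLE. *Invent. Math.* 174 (2008).
- [Zha10] D. Zhan. Duality of chordal SLE, II. *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010).
- [Zha21] D. Zhan. Two-curve Green's function for 2-SLE: the boundary case. *Electron. J. Probab.* 26 (2021).
- [Zhg25] J. Zhang. Multiple chordal SLE(0) and classical Calogero–Moser system. arXiv:2505.17129.
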